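\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathscr P}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sT}{\mathsf T}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\ot}{\otimes}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title[Crystal bases of KR modules and a converse]
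{Crystal bases of Kirillov-Reshetikhin modules of generalized quantum group of type $A$, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum group, crystal base, Lie superalgebra, Kirillov-Reshetikhin module}
\subjclass[2020]{17B37, 17B10, 05E10}

\begin{abstract}
Let $\U(\e)$ be the generalized quantum group of affine type $A$ attached to a sequence $\e\in\{0,1\}^n$. We prove that its Kirillov-Reshetikhin modules have crystal bases for every $\e$, extending a theorem of Kwon and Okado for the standard sequence. We then decide when the converse holds. For homogeneous $\e$, and more generally for every untwisted quantum affine algebra, an irreducible finite-dimensional module with a crystal lattice is a tensor product of Kirillov-Reshetikhin modules. This proves a conjecture of Kashiwara in the untwisted types. For every non-homogeneous $\e$ the converse is false.
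\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unlike an integrable highest weight module \cite{Ka91}, a finite-dimensional irreducible module over a quantum affine algebra $U'_q(\mf g)$ need not have a crystal base. The Kirillov-Reshetikhin (KR) modules were conjectured to have one in \cite{HKOTY}, and this is known for instance in all non-exceptional types \cite{KMN2,OS}. In the other direction it is expected that an irreducible module with a crystal base is a tensor product of KR modules. This converse is usually attributed to Kashiwara; see \cite{Ka05} and the account in \cite{St}.

Both questions make sense for the generalized quantum group $\U(\e)$ of type $A$ of Kuniba, Okado and Sergeev \cite{KOS}. Here $\e$ is a sequence of $M$ zeros and $N$ ones, and $\U(\e)$ is an affine analogue of the quantum group of $\mf{gl}_{M|N}$. For homogeneous $\e$, that is $MN=0$, it is a usual quantum affine algebra. Kwon and Okado \cite[Theorem 5.11]{KO} constructed KR modules $\W_s^{(r)}$ and their crystal bases for the standard sequence $\e=(0^M,1^N)$. Kwon and Yu \cite{KY} constructed irreducible KR modules for arbitrary $\e$, and these were studied further in \cite{KL}. To our knowledge, the existence of their crystal bases has remained open beyond the standard sequence and its cyclic shifts, and the converse has remained open for $U'_q(A^{(1)}_{n-1})$.

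In this paper we answer both questions for all $\e$. First, for every $\e$ and every $(M|N)$-hook rectangle $(s^r)$, the module $\W_s^{(r)}$ has a polarizable crystal base indexed by the semistandard tableaux of shape $(s^r)$ (Theorem \ref{thm:existence}). Second, the converse holds for homogeneous $\e$ (Corollary \ref{cor:homogeneous}). We prove it for all untwisted quantum affine algebras, over the algebraic closure of $\Q(q)$, and assuming only a crystal lattice (Theorem \ref{thm:converse}). No bar involution, global basis, polarization or connectedness of the crystal is required. Third, the converse fails for every non-homogeneous $\e$, even if one allows twists by one-dimensional modules (Theorem \ref{thm:counter}).

For the existence we realize $\W_s^{(r)}$ in a tensor power of the natural representation, using the Hecke algebra as in \cite{Ji,CP96}. The restriction of a rectangular Specht module to the next smaller Hecke algebra is irreducible. This gives a closed formula for $e_0$ and $f_0$, which shows that the standard bilinear form is a polarization. The integrality argument of \cite{KMN2} then applies. The tableaux appear as in the work of Date, Jimbo and Miwa \cite{DJM}.

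For the converse we observe that a crystal lattice bounds the eigenvalues of a translation in the braid group. For $U'_q(A_1^{(1)})$ this forces each $q$-string of the Drinfeld polynomial to be almost centered. Beck's vertex subalgebras \cite{Be} carry the bound to every node, and a tensor product of KR modules with almost centered strings is irreducible. Reduction to rank one along extremal weights is the method used for cyclicity in \cite{AK,Ch}. The result resembles Tadi\'c's description of the unitary dual of $p$-adic $GL_n$ by Speh representations and complementary series \cite{Ta}, which suggested it.

We do not treat twisted types, and we do not determine exactly which spectral parameters in Theorem \ref{thm:converse} give a crystal base. For non-homogeneous $\e$ we give neither a tableau rule for $\tf_0$ nor a classification of all modules with crystal bases.

Section \ref{sec:GQG} recalls $\U(\e)$ and gives a criterion for a crystal base. Section \ref{sec:poly} treats polynomial representations, and Section \ref{sec:KR} proves the existence theorem. Sections \ref{sec:converse} and \ref{sec:super} deal with the converse in the homogeneous and non-homogeneous cases.

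We write $[k]_t=(t^k-t^{-k})/(t-t^{-1})$ and $[k]=[k]_q$, where $q$ is an indeterminate. Let $A_0\subset\Q(q)$ be the local ring at $q=0$, and put
\[
A_\Z=\{\,f/g\mid f,g\in\Z[q],\ g(0)=1\,\},\qquad K_\Z=A_\Z[q^{-1}].
\]
Then $A_0\cap K_\Z=A_\Z$, the element $q$ lies in the Jacobson radical of $A_\Z$, and $[k]$ and $1-q^{2k}$ are units of $K_\Z$ for $k\neq0$.

\section{Generalized quantum group of type $A$}\label{sec:GQG}

\subsection{The algebra $\U(\e)$}
We follow the conventions of \cite{KO}. Fix $n\ge4$ and $\e\in\{0,1\}^n$ with $M$ zeros and $N$ ones. A letter $a\in\I=\{1<\dots<n\}$ is even if $\e_a=0$ and odd if $\e_a=1$. Put $q_a=q$ for even $a$ and $q_a=-q^{-1}$ for odd $a$. Let $I=\{0,\dots,n-1\}$ and $\ov I=I\setminus\{0\}$, and read subscripts modulo $n$. Let $P=\bigoplus_{a\in\I}\Z\de_a$ and $\alpha_i=\de_i-\de_{i+1}$.

The $\Q(q)$-algebra $\U(\e)$ is generated by commuting invertible elements $\omega_a$ $(a\in\I)$ and by $e_i,f_i$ $(i\in I)$. A vector has weight $\mu=\sum\mu_a\de_a$ if each $\omega_a$ acts on it by $q_a^{\mu_a}$. The generators $e_i$ and $f_i$ have weights $\alpha_i$ and $-\alpha_i$. With $k_i=\omega_i\omega_{i+1}^{-1}$ we have
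\[
e_if_j-f_je_i=\de_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},\qquad e_i^2=f_i^2=0\quad\text{if }\e_i\ne\e_{i+1}.
\]
There are also Serre-type relations \cite[Definition 2.1]{KO}, whose form we will not need. The $\omega_a$ are grouplike, and
\begin{equation}\label{eq:coproduct}
\Delta(e_i)=e_i\ot1+k_i\ot e_i,\qquad \Delta(f_i)=f_i\ot k_i^{-1}+1\ot f_i .
\end{equation}
The anti-involution $\eta$ fixes $\omega_a$ and is given by $\eta(e_i)=q_i^{-1}f_ik_i$ and $\eta(f_i)=q_ik_i^{-1}e_i$. It commutes with $\Delta$. A {\em polarization} of a module is a symmetric bilinear form with $(xu,u')=(u,\eta(x)u')$.

Let $\ov\U(\e)$ be the subalgebra generated by the $\omega_a^{\pm1}$ and the $e_i,f_i$ with $i\in\ov I$. All modules over $\U(\e)$ or $\ov\U(\e)$ below are finite-dimensional sums of weight spaces, with weights in $\sum_a\Z_{\ge0}\de_a$.

The module $\W_s(x)$ has a basis $|\mu\rangle$ indexed by such weights with $\sum\mu_a=s$ and $\mu_a\le1$ for odd $a$. The vector $|\mu\rangle$ has weight $\mu$, and
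\[
e_i|\mu\rangle=x^{\de_{i0}}[\mu_{i+1}]\,|\mu+\alpha_i\rangle,\qquad
f_i|\mu\rangle=x^{-\de_{i0}}[\mu_i]\,|\mu-\alpha_i\rangle ,
\]
where $|\mu\rangle=0$ for all other $\mu$. Put $\V(x)=\W_1(x)$, $\V=\V(1)$ and $v_a=|\de_a\rangle$. For a word $w=w_1\cdots w_m$ let $v_w=v_{w_1}\ot\dots\ot v_{w_m}$. The form for which the $v_w$ are orthonormal is a polarization of $\V^{\ot m}$.

\subsection{Crystal bases}
The Kashiwara operators are defined as follows. Suppose that $\e_i=\e_{i+1}$. For $u$ of weight $\mu$ with $e_iu=0$, put $l=\mu_i-\mu_{i+1}$ and
\[
u^{[k]}=q^{k(l-k)}f_i^{(k)}u\quad(\e_i=0),\qquad u^{[k]}=f_i^{(k)}u\quad(\e_i=1),
\]
where $f_i^{(k)}=f_i^k/[k]!$. Then $\tf_iu^{[k]}=u^{[k+1]}$ and $\te_iu^{[k]}=u^{[k-1]}$ for $0\le k\le l$, with $u^{[-1]}=0$. If $(\e_i,\e_{i+1})=(0,1)$, put $\te_i=e_i$ and $\tf_i=\eta(e_i)$. If $(\e_i,\e_{i+1})=(1,0)$, put $\te_i=\eta(f_i)$ and $\tf_i=f_i$.

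A {\em crystal lattice} is an $A_0$-lattice $L$ which is graded by weights and stable under all $\te_i,\tf_i$. A {\em crystal base} is a pair $(L,B)$, where $L$ is a crystal lattice and $B={\bf B}\cup(-{\bf B})$ for a basis $\bf B$ of $L/qL$ consisting of weight vectors, such that $B\cup\{0\}$ is stable under $\te_i,\tf_i$, and $\tf_ib=b'$ if and only if $\te_ib'=b$, up to sign, for $b,b'\in B$. It is {\em polarizable} if some polarization takes values in $A_0$ on $L$ and makes $\bf B$ orthonormal modulo $q$. For $\ov\U(\e)$-modules one uses only $i\in\ov I$. For every $\e$, the tensor product of two crystal bases is a crystal base \cite[Proposition 3.4]{KO}.

The next lemma is a form of the criterion of \cite{KMN2}, as adapted in \cite[Section 5]{KO}.

\begin{lem}\label{lem:criterion}
Let $V$ be a module over $\U(\e)$ or $\ov\U(\e)$ with a polarization. Suppose that $V$ has a basis of weight vectors $u_b$ such that $(u_b,u_{b'})\in\de_{bb'}+qA_0$, and that the matrices of the $e_i,f_i$ in this basis have entries in $K_\Z$. Then $L=\bigoplus A_0u_b$ and $B=\{\pm u_b \bmod qL\}$ form a polarizable crystal base.
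\end{lem}
\pf For $u\neq0$ we have $(u,u)\in q^{2d}(\Q_{>0}+qA_0)$, where $d$ is maximal with $u\in q^dL$. In particular $L=\{u\mid(u,u)\in A_0\}$. We claim that $\te_i$ and $\tf_i$ preserve $L$, have matrices over $K_\Z$, and induce mutually adjoint partial isometries of $L/qL$.

{\em Case 1.} Suppose that $\e_i=\e_{i+1}$. Then $V$ is an orthogonal sum of strings $u^{[0]},\dots,u^{[l]}$, and
\[
(u^{[k]},u^{[k]})=q^{k(l-k)}\begin{bmatrix}l\\k\end{bmatrix}(u,u)\in(1+qA_0)(u,u).
\]
We may scale each $u$ so that $(u,u)$ is a unit of $A_0$. The $u^{[k]}$ then form a basis of $L$, which gives the first and third assertions. On a weight space with $\mu_i-\mu_{i+1}=h$, the operator $f_ie_i$ acts on $u^{[k]}$ by $[k]_{q_i}[k+h+1]_{q_i}$. Two such eigenvalues differ by $[k-k']_{q_i}[k+k'+h+1]_{q_i}$, a unit of $K_\Z$. So the projections to the eigenspaces have matrices over $K_\Z$. On each eigenspace, $\te_i$ and $\tf_i$ are multiples of $e_i$ and $f_i$ by units of $K_\Z$.

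{\em Case 2.} Suppose that $\e_i\neq\e_{i+1}$. Then $\te_i$ and $\tf_i$ are adjoint, have square zero, and have matrices over $K_\Z$. On a weight space with $\mu_i+\mu_{i+1}=l$ we have
\[
\te_i\tf_i+\tf_i\te_i=\frac{1-q^{2l}}{1-q^2},
\]
and both operators vanish if $l=0$. This gives the claim.

By the claim, $\te_i$ and $\tf_i$ induce integer matrices on $L/qL$. For $b\in B$, the vector $\tf_ib$ is integral of length at most $1$, so it lies in $B\cup\{0\}$. If it is non-zero, then $\tf_i$ preserves the length of $b$, and hence $\te_i\tf_ib=b$. The same argument applies to $\te_i$.
\qed

\section{Polynomial representations}\label{sec:poly}

Let $\cP_{M|N}$ be the set of partitions $\la$ with $\la_{M+1}\le N$. Let $SST_\e(\la)$ be the set of fillings of $\la$ by $\I$ with weakly increasing rows and columns, in which no even letter is repeated in a column and no odd letter in a row. It is non-empty exactly when $\la\in\cP_{M|N}$, and its generating function is the hook Schur polynomial $hs_\la$ \cite{BR}. Polynomial representations and their crystals are studied in \cite{BKK,KO,KY}. We need an explicit model, so we give the arguments.

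\subsection{The Hecke algebra}
Put $z=q^{-1}-q$. Define a symmetric operator $T$ on $\V\ot\V$ by
\[
Tv_{aa}=q_a^{-1}v_{aa},\qquad Tv_{ab}=v_{ba},\qquad Tv_{ba}=v_{ab}+zv_{ba}\qquad(a<b).
\]
It commutes with $\ov\U(\e)$ and satisfies $T^2=1+zT$ and the braid relation. Hence the operators $T_k$ acting on the factors $k,k+1$ define an action of the Hecke algebra $H_m$ on $\V^{\ot m}$.

We use the seminormal representations of $H_m$ (see \cite{Ma}). Let $X_1=1$ and $X_{k+1}=T_kX_kT_k$. For a standard tableau $t$ with $m$ boxes, let $c_t(k)=j-i$ if $k$ is in row $i$ and column $j$. The elements
\[
E_t=\prod_{k=1}^m\ \prod_{|c|<m,\ c\ne c_t(k)}\frac{X_k-q^{-2c}}{q^{-2c_t(k)}-q^{-2c}}
\]
form a complete set of orthogonal primitive idempotents, and $E_tX_k=q^{-2c_t(k)}E_t$. On $\V^{\ot m}$ they are symmetric matrices over $K_\Z$. Let $Z_\la$ be the sum of the $E_t$ of shape $\la$, which is a central idempotent.

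Let $t_\la$ be the tableau filled row by row, and put $E_\la=E_{t_\la}$ and $V(\la)=E_\la\V^{\ot m}$. The row symmetrizer $p_\la=E_{(\la_1)}\ot E_{(\la_2)}\ot\cdots$ satisfies $E_\la=Z_\la p_\la$.

\subsection{Evaluation modules}
On $\V^{\ot m}$ put
\[
D_k=k_0^{\ot(k-1)}\ot e_0\ot1^{\ot(m-k)},\qquad
D'_k=1^{\ot(k-1)}\ot f_0\ot(k_0^{-1})^{\ot(m-k)} .
\]
Thus $e_0=\sum x_kD_k$ and $f_0=\sum x_k^{-1}D'_k$ on $\V(x_1)\ot\dots\ot\V(x_m)$. The adjoint of $D_k$ is
\begin{equation}\label{eq:adjoint}
D_k^*=q_n^{-1}D'_k\,k_0^{\ot m}.
\end{equation}
Both $D_j$ and $D_j'$ commute with $T_k$ for $j\neq k,k+1$, and
\begin{equation}\label{eq:DT}
D_{k+1}=T_k^{-1}D_kT_k,\qquad D'_{k+1}=T_kD'_kT_k^{-1}.
\end{equation}
Indeed, for $m=2$ both $D_1T$ and $TD_2$ send $v_{a1}$ to $v_{na}$ for $a>1$, send $v_{11}$ to $q_1^{-1}v_{n1}$, and kill the other basis vectors. The second identity follows by taking adjoints.

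\begin{lem}\label{lem:evaluation}
Let $x_k=xq^{-2c_{t_\la}(k)}$ with $x\ne0$. Then $\ker E_\la$ is a $\U(\e)$-submodule of $\V(x_1)\ot\dots\ot\V(x_m)$.
\end{lem}
\pf By \eqref{eq:DT} we have $D_kT_k=T_kD_{k+1}$ and $D_{k+1}T_k=T_k^{-1}D_k+zD_{k+1}$. Hence
\begin{align*}
(X_kD_k+X_{k+1}D_{k+1})T_k
&=X_{k+1}T_k^{-1}D_k+(X_kT_k+zX_{k+1})D_{k+1}\\
&=T_k(X_kD_k+X_{k+1}D_{k+1}).
\end{align*}
So $\hat e=\sum X_kD_k$ commutes with $H_m$, and $E_\la e_0=xE_\la\hat e=x\hat eE_\la$. The same computation with $T_k^{-1}$ in place of $T_k$ shows that $\sum X_k^{-1}D'_k$ commutes with $H_m$, and this deals with $f_0$.
\qed\vskip2mm

Let $V(\la;x)$ be the quotient module. We identify it with $V(\la)$, on which
\begin{equation}\label{eq:e0}
e_0=\sum_kx_kE_\la D_k,\qquad f_0=\sum_kx_k^{-1}E_\la D'_k .
\end{equation}

\begin{prop}\label{prop:irreducible}
Let $\la,\mu\in\cP_{M|N}$.
\begin{itemize}
\item[(1)] $V(\la)$ is an absolutely irreducible $\ov\U(\e)$-module with character $hs_\la$. For partitions outside $\cP_{M|N}$ the corresponding space is zero.
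\item[(2)] If $x,y\in\Q(q)$ take distinct, finite, non-zero values at $q=1$, then $V(\la;x)\ot V(\mu;y)$ is an absolutely irreducible $\U(\e)$-module.
\end{itemize}
\end{prop}
\pf The $E_t$ are regular at $q=1$, where they become Young's idempotents. By the theorem of Burnside and Nakayama's lemma, it is enough to prove absolute irreducibility at $q=1$ under the $e_i$, the $f_i$ and the projections to weight spaces.

Let $o(w)$ be the number of inversions of $w$ formed by two odd letters, and put $\theta v_w=(-1)^{o(w)}v_w$. At $q=1$ the operator $\theta T_k\theta$ is the super transposition. Suppose that a letter $b$ in position $k$ is replaced by $a$, where $\{a,b\}=\{i,i+1\}$. Modulo $2$ and up to functions of the weight, $o(w)$ changes by
\[
\e_a\,\#\{l<k\mid w_l\text{ odd},\ w_l\ne a\}+\e_b\,\#\{l<k\mid w_l\text{ odd},\ w_l\ne b\},
\]
while the factors $k_i^{\pm1}$ in \eqref{eq:coproduct} give the sign with exponent
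\[
\e_a\,\#\{l<k\mid w_l=a\}+\e_b\,\#\{l<k\mid w_l=b\}.
\]
The sum is $(\e_a+\e_b)\sum_{l<k}\e_{w_l}$, which is the exponent of the Koszul sign. So, up to a sign on each weight space, $\theta e_i\theta$ and $\theta f_i\theta$ are the usual actions of the matrix units ${\bf e}_{i,i+1}$ and ${\bf e}_{i+1,i}$ of $\mf{gl}_{M|N}$. For $i=0$ the $k$-th summand is weighted by $x_k(1)^{\pm1}$. Now (1) follows from the Schur-Weyl duality for $\mf{gl}_{M|N}$ \cite{BR,Se}.

In (2) we obtain a tensor product of two irreducible $\mf{gl}_{M|N}$-modules. A submodule is stable under the diagonal action of $\mf{gl}_{M|N}$ and under $x(1){\bf e}_{n1}\ot1+y(1)1\ot{\bf e}_{n1}$. It is therefore stable under $1\ot{\bf e}_{n1}$ and, by taking brackets, under all ${\bf e}_{ab}\ot1$ and $1\ot{\bf e}_{ab}$ with $a\neq b$. If it is non-zero, it contains the tensor product of the highest weight vectors, and so it is the whole space.
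\qed

\subsection{Crystal bases of polynomial representations}
Let $\mathcal L=\bigoplus_wA_0v_w$. The {\em row word} of a tableau reads the rows from top to bottom, each from right to left. The {\em column word} reads the columns from right to left, each from top to bottom.

\begin{prop}\label{prop:basis}
Let $\la\in\cP_{M|N}$, and let $w$ run over the row words of $SST_\e(\la)$. Then $E_\la v_w\equiv v_w\pmod{q\mathcal L}$, and the vectors $E_\la v_w$ form a $K_\Z$-basis of $E_\la\left(\bigoplus_{w'}K_\Z v_{w'}\right)$. They give a polarizable crystal base of the $\ov\U(\e)$-module $V(\la)$.
\end{prop}
\pf Let $E$ be any symmetric idempotent matrix over $K_\Z$. The identities $E_{ww}=\sum_{w'}E_{ww'}^2$ show first that all entries lie in $A_\Z$, and then that $E$ is diagonal modulo $q$, with entries $0$ and $1$. Hence each word $w$ has a unique {\em shape} $\nu$ with $Z_\nu v_w\equiv v_w$.

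Write $a\succ b$ if $a>b$, or if $a=b$ is even. Let $\Pi_k$ be the coordinate projection to the words with $w_k\succ w_{k+1}$. Let $S_k$ exchange $w_k$ and $w_{k+1}$ if they differ, and kill $v_w$ otherwise. Then $T_k=q^{-1}\Pi_k+S_k+O(q)$. Therefore $q[T_k,T_{k+1}]$ preserves $\mathcal L$ and is congruent to
\[
[\Pi_k,S_{k+1}]+[S_k,\Pi_{k+1}].
\]
The non-zero entries of this matrix are exactly the super Knuth moves on positions $k,k+1,k+2$: one exchanges two adjacent distinct letters, provided that this changes the truth of $\succ$ for the other adjacent pair. The matrix commutes with the diagonal matrices $Z_\nu\bmod q$. So the shape is invariant under Knuth moves. The row and column words of a tableau are Knuth equivalent, by standardization and \cite[Section 2.3]{Fu}, and hence have the same shape.

From $qT_kE_{(l)}=E_{(l)}$ we see that $E_{(l)}\bmod q$ fixes only words with $w_1\succ\dots\succ w_l$. It fixes all of them, by comparing ranks using Proposition \ref{prop:irreducible}(1). Likewise $E_{(1^l)}\bmod q$ fixes exactly the words with $w_k\not\succ w_{k+1}$ for all $k$.

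Now take a tableau in $SST_\e(\la)$, and let $\nu$ be the shape of its words. The row word shows that $Z_\nu p_\la\neq0$, so $\nu$ dominates $\la$. The column word shows in the same way that $\nu'$ dominates $\la'$. Thus $\nu=\la$, and $E_\la=Z_\la p_\la$ fixes the row word modulo $q$. As $E_\la$ has rank $|SST_\e(\la)|$, it fixes no other word. Nakayama's lemma over $A_\Z$ gives the assertion on the basis. The last assertion follows from Lemma \ref{lem:criterion}.
\qed\vskip2mm

For $i\in\ov I$ the operators $\te_i,\tf_i$ on this base are those of the tensor product rule on row words. This is the $\ov I$-colored graph structure on $SST_\e(\la)$ defined in \cite[Section 4.3]{KO}.

\section{Kirillov-Reshetikhin modules}\label{sec:KR}

\subsection{Comparison with the fusion construction}
For $(s^r)\in\cP_{M|N}$ put
\[
\W_s^{(r)}(x)=V((s^r);xq^{s-r}),\qquad \W_s^{(r)}=\W_s^{(r)}(1).
\]
The KR module of \cite{KO}, and for arbitrary $\e$ that of \cite{KY} (up to the convention for $\Delta$), is the image of a product of $R$ matrices on
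\begin{equation}\label{eq:fusion}
\W_s(q^{1-r})\ot\W_s(q^{3-r})\ot\dots\ot\W_s(q^{r-1}),
\end{equation}
and it is isomorphic to $V((s^r))$ over $\ov\U(\e)$. So the following shows that it is our $\W_s^{(r)}$.

\begin{prop}
$\W_s^{(r)}$ is the unique quotient of \eqref{eq:fusion} which is isomorphic to $V((s^r))$ as a $\ov\U(\e)$-module.
\end{prop}
\pf First let $r=1$, and let $\ov v_\mu$ be the class of the weakly increasing word of weight $\mu$. A word of weight $\mu$ with $d$ inversions has class $q^{-d}\ov v_\mu$, and $\ov v_\mu=0$ if an odd letter is repeated. Summing over positions, we get for all $i\in I$
\[
e_i\ov v_\mu=q^{\mu_i-\mu_{i+1}+1}[\mu_{i+1}]\,\ov v_{\mu+\alpha_i},\qquad
f_i\ov v_\mu=q^{\mu_{i+1}-\mu_i+1}[\mu_i]\,\ov v_{\mu-\alpha_i}.
\]
So $|\mu\rangle\mapsto q^{\sum_a\binom{\mu_a}2}\ov v_\mu$ identifies $\W_s(x)$ with $\W_s^{(1)}(x)$.

For general $r$, the box $(i,j)$ carries the parameter
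\begin{equation}\label{eq:parameters}
q^{s-r-2(j-i)}=q^{2i-r-1}\,q^{s+1-2j}.
\end{equation}
Since $E_{(s^r)}$ factors through $p_{(s^r)}$, the module $\W^{(r)}_s$ is a quotient of \eqref{eq:fusion}. The quotient is unique because \eqref{eq:fusion} is semisimple over $\ov\U(\e)$ and contains $V((s^r))$ once.
\qed

\subsection{Crystal bases of KR modules}
Put $m=rs$, $E=E_{(s^r)}$ and $Z=Z_{(s^r)}$. The next lemma is where the rectangular shape is used.

\begin{lem}\label{lem:formula}
On $\W_s^{(r)}=E\V^{\ot m}$ we have
\[
e_0=[r][s]\,ED_m,\qquad f_0=[r][s]\,ED'_m .
\]
\end{lem}
\pf A rectangle has only one removable box. So the corresponding $H_m$-module stays absolutely irreducible over $H_{m-1}$, that is, $ZH_m=ZH_{m-1}$. Since $D_m$ commutes with $H_{m-1}$, the operator $ZD_mZ$ commutes with all of $H_m$. Then \eqref{eq:DT} gives $ZD_kZ=ZD_mZ$ for all $k$. Similarly $ZD'_kZ=ZD'_mZ$. Now use \eqref{eq:e0}, noting that $\sum x_k=\sum x_k^{-1}=[r][s]$ by \eqref{eq:parameters}.
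\qed

\begin{thm}\label{thm:existence}
Let $\e\in\{0,1\}^n$ be arbitrary and let $(s^r)\in\cP_{M|N}$. Then $\W_s^{(r)}$ is absolutely irreducible and has a polarizable crystal base $(L^{r,s},B^{r,s})$. As an $\ov I$-colored oriented graph, $B^{r,s}/\{\pm1\}$ is $SST_\e((s^r))$.
\end{thm}
\pf Irreducibility is Proposition \ref{prop:irreducible}(1). Restrict the standard form of $\V^{\ot m}$ to $E\V^{\ot m}$. It is a polarization for $\ov\U(\e)$. Since $E$ is symmetric, Lemma \ref{lem:formula} and \eqref{eq:adjoint} give
\[
(e_0u,u')=[r][s]\,(u,q_n^{-1}D'_mk_0u')=(u,\eta(e_0)u')\qquad(u,u'\in E\V^{\ot m}).
\]
Since $\eta^2=1$, the same holds for $f_0$. So the form is a polarization for $\U(\e)$. By Lemma \ref{lem:formula} again, $e_0$ and $f_0$ have matrices over $K_\Z$ in the basis of Proposition \ref{prop:basis}. Now apply Lemma \ref{lem:criterion}.
\qed\vskip2mm

For $x\in1+qA_0$ the same pair is a crystal base of $\W_s^{(r)}(x)$. Hence every tensor product of such modules has a crystal base.

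\section{The converse for untwisted quantum affine algebras}\label{sec:converse}

\subsection{Notation}
In this section $\mf g$ is any untwisted affine algebra with index set $I=\ov I\cup\{0\}$, and $(\alpha_i,\alpha_i)=2d_i$ with $\min d_i=1$. Let $\F$ be the algebraic closure of $\Q(q)$. Fix a valuation $\val$ on $\F$ extending the order at $q=0$. Let $U=U'_q(\mf g)$ be defined over $\F$, with comultiplication \eqref{eq:coproduct}. Modules are finite-dimensional of type 1, and weights are classical.

A {\em crystal lattice} now means a finitely generated lattice $L$ over the valuation ring, graded by weights and stable under the lower Kashiwara operators $f_i^{(k)}u\mapsto f_i^{(k\pm1)}u$, where $e_iu=0$. Equivalently, for each $i$ a weight vector $\sum_kf_i^{(k)}u_k$, written in its string decomposition, lies in $L$ if and only if all the $u_k$ do. A crystal lattice over $A_0$ gives one in this sense by extension of scalars. Submodules and quotients inherit crystal lattices.

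Let $\sT_i$ be Lusztig's symmetry $T''_{i,1}$. It acts on $U$ and on modules, with $\sT_i(x)=\sT_ix\sT_i^{-1}$. If $e_iu=0$ and $u$ has $i$-weight $l$, then
\begin{equation}\label{eq:T}
\sT_if_i^{(k)}u=(-1)^{l-k}q^{d_i(l-k)(k+1)}f_i^{(l-k)}u .
\end{equation}
On a tensor product we have
\begin{equation}\label{eq:Ttensor}
\sT_i=(\sT_i\ot\sT_i)\Big(1+\sum_{k\ge1}c_kf_i^{(k)}\ot e_i^{(k)}\Big)
\end{equation}
for certain scalars $c_k$ \cite[5.2.2, 5.3.4]{Lu}.

We use the Drinfeld generators $x^\pm_{i,k}$ and $\phi_i^\pm(z)$ of \cite{Be}, and the $q$-characters of \cite{FR}. The irreducible modules are the $L(\pi)$, where $\pi$ is a dominant monomial in the variables $Y_{i,a}$ $(i\in\ov I,\ a\in\F^\times)$ \cite{CP95}.

The Weyl group invariance of the left side below shows that there is a constant $\kappa$ with
\[
\sum_{\gamma>0}(\gamma,x)(\gamma,y)=\kappa\,(x,y),
\]
where $\gamma$ runs over the positive roots of finite type. We shift all spectral parameters by the same amount, so that $Y_{i,a}$ stands for the factor $1-q^{-\kappa}az$ of the $i$-th Drinfeld polynomial. The KR module with {\em center} $a$ is
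\[
W_s^{(i)}(a)=L\Big(\prod_{k=1}^sY_{i,\,aq^{d_i(s+1-2k)}}\Big).
\]
The parameters in this product form a {\em string}. Two strings at the same node are in {\em special position} if their union is a string which contains both properly. Every dominant monomial is uniquely a product of strings, no two of which are in special position. We call these the {\em strings of $\pi$}.

\subsection{Rank one}
Let $\mf g=A_1^{(1)}$. Let $W_s(a)$ be the irreducible $U_q(\mf{sl}_2)$-module of dimension $s+1$, with $e_0=af_1$ and $f_0=a^{-1}e_1$. In \cite{Be} we have $x^-_{1,1}=\pm k_1e_0$, so the Drinfeld polynomial of $W_s(a)$ is
\begin{equation}\label{eq:Drinfeld}
\prod_{k=1}^s\left(1\mp q^{-2}a\,q^{s+1-2k}z\right).
\end{equation}
Every irreducible module is the tensor product of the $W_s(a)$ attached to its strings \cite{CP91}.

\begin{lem}\label{lem:rankone}
If $W_{s_1}(a_1)\ot\dots\ot W_{s_p}(a_p)$ has a crystal lattice, then
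\[
\sum_ks_k\val a_k=0,\qquad\text{and}\qquad|\val a_k|\le1\ \text{ for all }k.
\]
\end{lem}
\pf Let $L$ be a crystal lattice, and let $L_h$ be its part on which $k_1=q^h$. Since $(l-k)(k+1)\ge\max(0,l-2k)$, formula \eqref{eq:T} gives $\sT_1L_h\subset q^{\max(0,h)}L_{-h}$. In the same way $\sT_0L_{-h}\subset q^{\max(0,h)}L_h$. Hence every eigenvalue of $\sT_0\sT_1$ in weight $h$ has valuation at least $2\max(0,h)$.

On $W_s(a)$, the operator $\sT_0\sT_1$ acts on the highest weight vector by $q^{2s}a^{-s}$ and on the lowest by $a^s$. By \eqref{eq:Ttensor}, on a tensor product of two modules it equals $\sT_0\sT_1\ot\sT_0\sT_1$ plus terms which strictly lower the weight of the first factor. Indeed, both $f_1$ and $\sT_1^{-1}f_0\sT_1$ lower the weight. So its eigenvalues are the products of the eigenvalues on the factors.

For $J\subset\{1,\dots,p\}$, take the highest weight in the factors $k\in J$ and the lowest weight in the others. We obtain
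\[
\sum_{k\in J}s_k(2-\val a_k)+\sum_{k\notin J}s_k\val a_k\ \ge\ 2\max\Big(0,\ \sum_{k\in J}s_k-\sum_{k\notin J}s_k\Big).
\]
The empty set and the full set give $\sum s_k\val a_k=0$. Put $S=\sum s_k$. The choice $J=\{k\}$ now gives $2s_k(1-\val a_k)\ge0$. Its complement gives $2(S-s_k)+2s_k\val a_k\ge2(S-2s_k)$, that is, $\val a_k\ge-1$.
\qed

\subsection{Reduction to rank one}
Return to general $\mf g$, and fix $i\in\ov I$. Let $t_i$ be the translation by the fundamental coweight $\varpi_i^\vee$, so that $t_i(\gamma)=\gamma-(\gamma,\varpi_i^\vee)\de$. Write $t_is_i=w\tau$, where $w$ is in the affine Weyl group and $\tau$ is a diagram automorphism. Put $j=\tau(i)$, so that $w\alpha_j=\de-\alpha_i$.

By \cite[Proposition 3.8 and its Corollary, Definition 4.6]{Be}, the elements
\[
e_i,\quad f_i,\quad k_i^{\pm1},\quad e'=\sT_w(e_j),\quad f'=\sT_w(f_j)
\]
are Chevalley generators for an action of $U'_{q^{d_i}}(A_1^{(1)})$, whose Drinfeld generators are those of $U$ at the node $i$, up to replacing $z$ by $-z$. The braid operators in \cite{Be} differ from ours by signs, and signs will play no role.

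Take a reduced expression $w=s_{j_1}\cdots s_{j_\ell}$, and write
\[
s_{j_1}\cdots s_{j_{b-1}}\alpha_{j_b}=k_b\de-\gamma_b\qquad(1\le b\le\ell).
\]
These are the positive roots made negative by $w^{-1}$. They are the roots $k\de-\gamma$ with $\gamma>0$, $\gamma\neq\alpha_i$ and $1\le k\le(\gamma,\varpi_i^\vee)$. So $\xi=\sum_b\gamma_b$ satisfies
\begin{equation}\label{eq:xi}
(\xi,\alpha_i)=\sum_{\gamma>0}(\gamma,\varpi_i^\vee)(\gamma,\alpha_i)-2d_i=\kappa-2d_i .
\end{equation}

Let $V=L(\pi)$ have highest weight $\la$, and put $V^{(i)}=\bigoplus_{k\ge0}V_{\la-k\alpha_i}$. Let $\mu=\la-k\alpha_i$ be a weight, and put $\mu^{b}=s_{j_b}\cdots s_{j_1}\mu$. Since $\mu+\gamma_b$ is not a weight of $V$, neither is $\mu^{b-1}-\alpha_{j_b}$, nor $\mu^b+\alpha_{j_b}$. So $V_{\mu^b}$ and $V_{\mu^{b-1}}$ are the two ends of $j_b$-strings of length $n_b=(\mu,\gamma_b)/d_{j_b}$. By \eqref{eq:T},
\begin{equation}\label{eq:transport}
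\sT_w=\pm q^{(\mu,\xi)}\,f_{j_1}^{(n_1)}\cdots f_{j_\ell}^{(n_\ell)}\ :\ V_{w^{-1}\mu}\longrightarrow V_\mu .
\end{equation}

We make $V^{(i)}$ a $U'_{q^{d_i}}(A^{(1)}_1)$-module by letting $e_1,f_1$ act as $e_i,f_i$, and $e_0,f_0$ as
\[
e''=q^{\kappa-2d_i}e',\qquad f''=q^{2d_i-\kappa}f'.
\]
Let $(s_k,a_k)$ be the lengths and centers of the strings of $\pi$ at the node $i$. By \eqref{eq:Drinfeld} with $q^{d_i}$ in place of $q$, and by our normalization of $Y_{i,a}$, the composition factor of $V^{(i)}$ containing the highest weight is
\begin{equation}\label{eq:edge}
\bigotimes_kW_{s_k}(\sigma_ia_k),
\end{equation}
where the sign $\sigma_i$ depends only on $i$.

\begin{prop}\label{prop:centered}
If $L(\pi)$ has a crystal lattice, then its strings at the node $i$ satisfy $\sum_ks_k\val a_k=0$ and $|\val a_k|\le d_i$.
\end{prop}
\pf Let $L$ be a crystal lattice. Each divided power in \eqref{eq:transport} acts as $\tf_{j_b}^{\,n_b}$, with inverse $\te_{j_b}^{\,n_b}$. Hence $\sT_wL_{w^{-1}\mu}=q^{(\mu,\xi)}L_\mu$ for every weight $\mu$ of $V^{(i)}$.

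The Kashiwara operators of $(e',f')$ are $\sT_w\te_j\sT_w^{-1}$ and $\sT_w\tf_j\sT_w^{-1}$. They send $L_\mu$ into $q^{-(\xi,\alpha_i)}L_{\mu-\alpha_i}$ and $q^{(\xi,\alpha_i)}L_{\mu+\alpha_i}$, respectively. By \eqref{eq:xi}, the Kashiwara operators of $(e'',f'')$ preserve $L\cap V^{(i)}$. Thus $V^{(i)}$ has a crystal lattice, and so does \eqref{eq:edge}. Apply Lemma \ref{lem:rankone} with $q^{d_i}$ in place of $q$.
\qed

\subsection{Tensor products of KR modules}
Let $\eta$ be the anti-involution of $U$ fixing the $k_i$ with $\eta(e_i)=q^{-d_i}f_ik_i$. Let $V^\eta$ be the dual space of $V$, on which $U$ acts through $\eta$. The functor $V\mapsto V^\eta$ is exact and contravariant, preserves characters, and satisfies $(V_1\ot V_2)^\eta=V_1^\eta\ot V_2^\eta$. The following is well known up to the normalization of parameters, which we need to check.

\begin{lem}\label{lem:dual}
$L(\pi)^\eta\cong L(\pi^\vee)$, where $\pi^\vee$ is obtained from $\pi$ by $Y_{i,a}\mapsto Y_{i,a^{-1}}$.
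\end{lem}
\pf The module $L(\pi)$ is the composition factor of highest weight in a tensor product of fundamental modules. So we may assume that $V=L(Y_{i,a})$. Then $V^\eta=L(Y_{i,a'})$ for some $a'$. By \eqref{eq:edge}, $e_ie''$ acts on $V_\la$ by $\sigma_ia$. By \eqref{eq:xi} and \eqref{eq:transport}, this operator is, up to a sign independent of $a$, a composite of divided powers of Chevalley generators. Each of them maps one end of a string onto the other, and the weight spaces involved are one-dimensional. By the definition of $\eta$, such a divided power acts on $V^\eta$ by the inverse transpose of its action on $V$. Hence $a'=a^{-1}$.
\qed\vskip2mm

The next lemma is close to the commutation theorem for nested KR modules in \cite{KKOP}. Its proof uses standard arguments on $q$-characters (cf.\ \cite{FM,He10}).

\begin{lem}\label{lem:simple}
Let $W=W_s^{(i)}(a)$ and $a_\pm=aq^{\pm d_i(s+1)}$. Suppose that every variable $Y_{j,c}$ of $\pi$ satisfies $\val a_-\le\val c\le\val a_+$, and that neither $Y_{i,a_+}$ nor $Y_{i,a_-}$ occurs in $\pi$. Then $L(\pi)\ot W$ is irreducible.
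\end{lem}
\pf Let $\pi_W$ be the highest monomial of $W$. We recall three facts.
\begin{itemize}
\item[(a)] The root monomial $A_{j,c}$ of \cite{FR} contains $Y_{j,cq^{d_j}}$ with exponent $1$. Its other variables have parameters of smaller valuation.
\item[(b)] Every monomial of $\chi_q(W)$ other than $\pi_W$ is $\pi_WA_{i,aq^{d_is}}^{-1}$ times a product of $A_{j,c}^{-1}$ \cite[Section 4]{He06}.
\item[(c)] On a tensor product, $x^+_{j,k}$ acts as $x^+_{j,k}\ot1$ and $\phi_j^\pm(z)$ as $\phi_j^\pm(z)\ot\phi_j^\pm(z)$, up to terms which strictly raise the weight of the second factor \cite[Section 5]{Be}, \cite{Da}.
\end{itemize}

A non-zero submodule of $L(\pi)\ot W$ contains a common eigenvector $u$ of the $\phi_j^\pm(z)$ which is killed by all $x^+_{j,k}$. Its monomial is dominant. Take a non-zero component of $u$ whose weight in the second factor is minimal. By (c) it is killed by all $x^+_{j,k}\ot1$, so it is $u_\pi\ot u'$ with $u_\pi$ the highest weight vector of $L(\pi)$. By (c) again, the monomial of $u$ is $\pi\pi'$ for some monomial $\pi'$ of $\chi_q(W)$.

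Suppose that $\pi'\neq\pi_W$, and factor it as in (b). Choose a factor $A_{j,c}^{-1}$ for which $\val(cq^{d_j})$ is maximal, taking $A_{i,aq^{d_is}}^{-1}$ if possible. Then $Y_{j,cq^{d_j}}$ either is $Y_{i,a_+}$ or has a parameter of valuation greater than $\val a_+$. So it does not occur in $\pi\pi_W$. By (a) it has negative exponent in $\pi\pi'$, which contradicts dominance. Thus $\pi'=\pi_W$, and every non-zero submodule contains the one-dimensional highest weight space.

By Lemma \ref{lem:dual}, the pair $L(\pi)^\eta$, $W^\eta$ satisfies the same hypotheses. So the highest weight also occurs in every non-zero quotient of $L(\pi)\ot W$. Hence there is no proper non-zero submodule.
\qed

\subsection{Modules with crystal lattices}

\begin{thm}\label{thm:converse}
Let $\mf g$ be an untwisted affine algebra, and let $V$ be a finite-dimensional $U'_q(\mf g)$-module with a crystal lattice. Then every composition factor of $V$ over $\F$ is isomorphic to a tensor product of KR modules
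\[
W_{s_1}^{(i_1)}(a_1)\ot\dots\ot W_{s_p}^{(i_p)}(a_p),\qquad|\val a_k|\le d_{i_k}.
\]
In particular, an absolutely irreducible module with a crystal base or pseudobase is, over $\F$, a tensor product of KR modules.
\end{thm}
\pf A composition factor $L(\pi)$ has a crystal lattice. Let $(i_k,s_k,a_k)$ be the nodes, lengths and centers of the strings of $\pi$, ordered so that $\ell_k=d_{i_k}s_k$ is weakly increasing. By Proposition \ref{prop:centered} we have $|\val a_k|\le d_{i_k}$. Hence every parameter $c$ in the $k$-th string satisfies $|\val c|\le\ell_k$.

We show by induction that the tensor product of the first $k$ KR modules is irreducible. For the $k$-th module, the elements $a_\pm$ of Lemma \ref{lem:simple} satisfy $\val a_-\le-\ell_k$ and $\val a_+\ge\ell_k$. So the parameters of the earlier strings lie in the required range. Suppose that $Y_{i_k,a_+}$ occurs in an earlier string. That string must then have length $s_k$, and $a_+$ must be its parameter of largest valuation. So it is the $k$-th string multiplied by $q^{2d_{i_k}}$. The two strings are then in special position, which is excluded. The same applies to $a_-$. Thus Lemma \ref{lem:simple} gives the induction step.

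The full tensor product is irreducible with highest monomial $\pi$, and so it is $L(\pi)$.
\qed

\begin{cor}\label{cor:homogeneous}
Let $\e$ be homogeneous, and let $V$ be a $\U(\e)$-module with a crystal lattice in the sense of Section \ref{sec:GQG}. Then every composition factor of $V$ over $\F$ is a tensor product of modules $\W_s^{(r)}(x)$ with $|\val x|\le1$.
\end{cor}
\pf If $\e=(0^n)$, then $e_i,f_i,k_i$ satisfy the relations of $U'_q(A_{n-1}^{(1)})$. Multiplying the lattice in weight $\mu$ by $q^{\sum_a\binom{\mu_a}2}$ gives a crystal lattice for the lower Kashiwara operators.

If $\e=(1^n)$, then $e_i,f_i,k_i^{-1}$ satisfy the relations of $U'_{-q}(A_{n-1}^{(1)})$, and the lattice needs no change. In this case the flip, followed by multiplication by $(-q)^{\pm\sum_a\mu_a\nu_a}$ on vectors of weights $\mu$ and $\nu$, identifies the tensor product with the usual one in the reverse order.

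In both cases $\W_s^{(r)}(x)$ is irreducible over the subalgebra of finite type, and its highest weight is a multiple of a fundamental weight. By \eqref{eq:edge} its monomial has at most one string. As $x$ varies we thus obtain all the KR modules. The center of the string has valuation $\val x$, by Theorem \ref{thm:existence} and Proposition \ref{prop:centered}. Now apply Theorem \ref{thm:converse}. The action of the $\omega_a$ is matched by tensoring with a one-dimensional KR module, whose rectangle has $n$ rows if $\e=(0^n)$ and $n$ columns if $\e=(1^n)$.
\qed

\section{The converse for non-homogeneous $\e$}\label{sec:super}

Suppose that $M,N\ge1$. A cyclic shift of the indices preserves the defining relations, the comultiplication and the Kashiwara operators. The characters of the KR modules depend only on $M$ and $N$. So for the purpose of this section we may assume that $(\e_n,\e_1)=(1,0)$.

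We write characters in variables $x_1,\dots,x_M$ and $y_1,\dots,y_N$ for the even and the odd letters, and put $\Lambda=\prod_{a,b}(x_a+y_b)$. If a hook rectangle contains $(N^M)$, then its hook Schur polynomial is a monomial times $\Lambda$ \cite{BR}. In particular
\begin{equation}\label{eq:typical}
hs_{(s^M)}=(x_1\cdots x_M)^{s-N}\Lambda\qquad(s\ge N).
\end{equation}

\begin{prop}\label{prop:absorb}
Let $V$ be a $\U(\e)$-module which has a crystal base $(L,B)$ as a $\ov\U(\e)$-module, and let $x\in1+qA_0$. For all sufficiently large $s$, the pair $(L\ot L^{M,s},B\ot B^{M,s})$ is a crystal base of the $\U(\e)$-module $V\ot\W_s^{(M)}(x)$.
\end{prop}
\pf For $i\in\ov I$ use the tensor product rule. For $i=0$ we have $\tf_0=f_0$ and $\te_0=\eta(f_0)$, and these act on the tensor product by
\[
\tf_0\ot k_0^{-1}+1\ot\tf_0,\qquad\te_0\ot k_0^{-1}+1\ot\te_0 .
\]
In weight $\mu$ we have $k_0^{-1}=\pm q^{\mu_n+\mu_1}$. By \eqref{eq:typical}, every weight of $\W_s^{(M)}(x)$ has $\mu_1\ge s-N$. Choose $c$ such that $q^c\te_0$ and $q^c\tf_0$ preserve $L$. For $s>N+c$ both operators preserve $L\ot L^{M,s}$, and modulo $q$ they act on the second factor only. The assertion follows from Theorem \ref{thm:existence}.
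\qed

\begin{thm}\label{thm:counter}
For every non-homogeneous $\e$, there is an absolutely irreducible $\U(\e)$-module with a crystal base which is not a tensor product of KR modules, even after extending scalars and twisting by a one-dimensional module.

More precisely, let $(\e_n,\e_1)=(1,0)$ and $\la\in\cP_{M|N}$. For all sufficiently large $s$, the module
\[
V(\la;1)\ot\W_s^{(M)}(1+q)
\]
is absolutely irreducible and has a crystal base. For $\la=(2,1)$ its character is not a Laurent monomial times a product of characters of KR modules.
\end{thm}
\pf Irreducibility follows from Proposition \ref{prop:irreducible}(2). The crystal base is given by Propositions \ref{prop:basis} and \ref{prop:absorb}.

Let $\la=(2,1)$, and suppose that $hs_\la\,\Lambda$ is a Laurent monomial times $\prod_khs_{R_k}$ for some non-empty hook rectangles $R_k$. Let $\nu$ be either $\la$ or a rectangle which does not contain $(N^M)$. Then $\nu\in\cP_{M-1|N-1}$, where for $\nu=\la$ we use $n\ge4$. Setting $y_1=-x_1$ turns $hs_\nu$ into the hook Schur polynomial for $(M-1|N-1)$, which is non-zero. Setting a single variable equal to zero also leaves it non-zero. So $hs_\nu$ is divisible neither by $x_1+y_1$ nor by any variable.

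Comparing the powers of $x_1+y_1$, we see that exactly one $R_k$ contains $(N^M)$. Cancel $\Lambda$ and compare the powers of the variables. It follows that $hs_{(2,1)}$ is a product of hook Schur polynomials of rectangles, with three boxes in total. By Pieri's rule, such a product contains $hs_{(3)}$ or $hs_{(1^3)}$ with positive coefficient. This contradicts the linear independence of the $hs_\nu$ for $\nu\in\cP_{M|N}$.
\qed

\end{document}
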